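# Localization lengths of ultrathin dilute alloy nanowires at subband thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The localization length $\Lambda$ of an ultrathin alloy wire is derived analytically for Fermi energies at and just below the bottom of a subband. We use a tight-binding model with a concentration $x$ of substitutional impurities, which need not be weak. For any number of open channels we prove that $1/\Lambda$ is of order $x(x+\kappa^2)$, where $\kappa^2$ is the distance from the threshold. For one open channel we obtain the exact asymptotic law, and for the two-leg ladder we sum it in closed form. For thicker wires we obtain an exact sum rule and explicit upper and lower bounds. The results hold for both commensurate and incommensurate Fermi wave numbers.

---

Metallic wires only a few atoms across can be drawn from contacts, grown in templates, or assembled atom by atom [1]. Their transverse levels are widely spaced, so a handful of subbands carries the current. Transport therefore depends strongly on where the Fermi energy lies relative to the subband edges.

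Impurities localize the electronic states of such wires, and the typical conductance decays exponentially over a length $\Lambda$. Costa, Muniz, Hong and Wu [2] estimated $\Lambda$ numerically for Au and Ag wires. They found nanometric values at modest impurity concentrations, and fitted power laws in the concentration and in the impurity potential. Later simulations showed that $\Lambda$ can often be predicted from the scattering by a single impurity [3]. For a one-band chain, Schulz-Baldes proved that $1/\Lambda$ is linear in $x$, with anomalies in the coefficient at commensurate wave numbers [4]. His weak-disorder analysis of strips excludes the subband thresholds [5]. Recent bounds and exact solutions for many-channel wires concern Gaussian matrix disorder [6].

The single-impurity picture fails at a threshold, where a point impurity becomes transparent [7,8]. The work closest to ours is that of Ioselevich and Peshcherenko [9,10]. They predicted that the resistivity of a tube falls linearly as a threshold is approached from below, down to a minimum of order $x^2$ set by close pairs of impurities. Their theory treats weak impurities and many channels. It leaves localization effects out, and gives $\Lambda$ only as an estimate based on the resistivity.

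Three questions remain for ultrathin wires. Does the localization length itself obey such a law when there are few channels and the impurities are strong? What are the exact coefficients? Do the commensurability anomalies survive? We answer them by deriving the Lyapunov exponents from the Hamiltonian, with no assumption of random phases.

We take one orbital per atom and $n\ge2$ atoms per cell, labelled by $y$. In units of the axial hopping integral and the cell length, the amplitudes $\psi_j\in\mathbb R^n$ in cell $j$ obey

$$\psi_{j+1}+\psi_{j-1}=(h+V_j-E)\psi_j . \tag{1}$$

The real symmetric matrix $h$ describes the cross section. Its eigenvalues are $h_a$ and its real orthonormal eigenvectors are $\chi_a$. The matrices $V_j$ are diagonal with independent entries, equal to $v\ne0$ with probability $x$ and to zero otherwise. Let $\gamma_1\ge\dots\ge\gamma_n\ge0$ be the Lyapunov exponents per cell. As usual, $\Lambda=1/(2\gamma_n)$. This corresponds to the averaged logarithm of the conductance, plotted in Fig. 1 of Ref. [2].

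Fix a subband, labelled $*$, with bottom $E_*=h_*-2$. Put $E=h_*-2\cosh\kappa$ with $\kappa\ge0$, so that $E_*-E\simeq\kappa^2$. Open channels have $2\cos k_a=h_a-E$ with $0<k_a<\pi$. Closed channels have $\lambda_a+\lambda_a^{-1}=h_a-E$ with $|\lambda_a|\le1$, and we write $G_a=\lambda_a/(1-\lambda_a^2)$. They comprise the channel $*$, with $\lambda_*=e^{-\kappa}$, and the remaining ones, which we call evanescent. We make two assumptions.

(A) The $h_a$ are distinct. The energy $E_*$ lies inside $N\ge1$ subbands and at the edge of none except $*$. Also $c_y=\chi_*(y)\ne0$ for every $y$.

(B) At $E_*$, no wire with exactly two or three impurities has a nonzero bounded solution whose open-channel part vanishes to the left of the impurities.

We write $m=n-N$ for the number of closed channels. Condition (A) holds, for example, at the bottom of subband $a\ge2$ of the ordinary square-lattice strip, whenever $a$ is coprime to $n+1$. Condition (B) rules out total reflection by small clusters. We show below that it excludes only countably many $v$, and that only pairs need be checked if $m=1$.

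A pair of impurities is specified by $P=(y,y',d)$, where $d$ is the axial distance. Either $d\ge1$, or $d=0$ and $y<y'$. At $E=E_*$ define

$$\begin{gathered}
\beta_a(y)=\frac{\chi_a(y)}{c_y\sqrt{\sin k_a}},\qquad W_{P,a}=\big|\beta_a(y')-e^{ik_ad}\beta_a(y)\big|^2,\qquad W_P=\sum_{a\ \rm open}W_{P,a},\\
s_{yy'}(d)=\sum_{a\ \rm open}\chi_a(y)\chi_a(y')\frac{\sin k_ad}{\sin k_a},\qquad \bar G_{yy'}(d)=\sum_{a\ \rm evan}\chi_a(y)\chi_a(y')G_a\lambda_a^d .
\end{gathered}\tag{2}$$

With $A_y=1/v+\bar G_{yy}(0)$, let

$$D_P=d+\frac{A_y}{c_y^2}+\frac{A_{y'}}{c_{y'}^2}+\frac{s_{yy'}(d)-2\bar G_{yy'}(d)}{c_yc_{y'}} . \tag{3}$$

For pairs, (B) says that $D_P\neq0$. Since $D_P$ grows like $d$, the sum over pairs in

$$\Sigma=x\kappa^2\sum_y|\beta(y)|^4+x^2\sum_P\ln\!\Big(1+\frac{W_P^2}{4D_P^2}\Big) \tag{4}$$

converges. Here $\beta(y)$ is the vector of the $N$ open-channel values $\beta_a(y)$.

Our main result holds under (A) and (B), at fixed $h$ and $v$, as $x\to0$ and $\kappa\to0$ in any manner, including $\kappa=0$. Its first part is the sum rule

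$$2(\gamma_{m+1}+\dots+\gamma_n)=[1+o(1)]\,\Sigma . \tag{5}$$

For a wire with one open channel this determines the localization length:

$$\Lambda^{-1}=[1+o(1)]\,\Sigma\qquad(N=1). \tag{6}$$

The ordinary law $\Lambda\propto1/x$ thus holds for $x\ll\kappa^2\ll1$, with a coefficient independent of the impurity potential. In the window $E_*-E\lesssim x$ it gives way to $\Lambda\propto x^{-2}$.

The thinnest example is the two-leg ladder with equal hopping integrals, for which $E_*=-1$, $k=\pi/2$ and $m=1$. Put $\alpha=2/v$, and let $\varsigma=+1$ for two impurities on the same leg and $\varsigma=-1$ otherwise. Then $W_P=2-2\varsigma\cos(\pi d/2)$ and $D_P=d+2\alpha+\varsigma\sin(\pi d/2)$. We sum even and odd $d$ separately, using $\prod_{j\ge0}[1+b^2/(j+\alpha)^2]=|\Gamma(\alpha)/\Gamma(\alpha+ib)|^2$. For all $v\ne-2,-1,-\tfrac23,\dots$ the result is

$$\begin{gathered}
\Lambda^{-1}=[1+o(1)]\big\{2x(E_*-E)+x^2\big[2J(1)+4J(\tfrac12)\big]\big\},\\
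J(b)=\ln\left|\frac{\Gamma(\alpha)\,\Gamma(\alpha+1)}{\Gamma(\alpha+ib)\,\Gamma(\alpha+1+ib)}\right| .
\end{gathered}\tag{7}$$

For weak repulsive impurities the coefficient of $x^2$ behaves as $3v/2$, linearly in the potential. For weak attractive ones $J(b)$ approaches $\ln(1+\sinh^2\pi b/\sin^2\pi\alpha)$. The coefficient then oscillates, with lower limit $4\ln\cosh\pi+8\ln\cosh(\pi/2)\approx17$. If the dilute limit is taken first, arbitrarily weak attractive impurities therefore remain effective at threshold.

The second part of the result concerns thicker wires. For every $N$,

$$[1-o(1)]\,\Sigma_-\le\Lambda^{-1}\le[1+o(1)]\,\Sigma/N, \tag{8}$$

$$\Sigma_-=\min_{\pi}\Big\{x\kappa^2\sum_y\Big[\sum_a\pi_a\beta_a(y)^2\Big]^2+x^2\sum_P\frac{\big(\sum_a\pi_aW_{P,a}\big)^2}{4(|D_P|+W_P)^2}\Big\},$$

where the minimum is over probability vectors $\pi$ on the open channels. For each $a$ there is a $y$ with $\beta_a(y)\neq0$, and then $W_{(y,y,1),a}>0$. Both sides of Eq. (8) are therefore of order $x(x+\kappa^2)$.

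We now prove Eqs. (5) and (8). The idea is to eliminate the closed channels exactly. Each gap of length $d$ between impurities then acts on the open channels as a scatterer of strength about $1/d$. Below, $C$ denotes constants independent of $x$ and $\kappa$, and

$$\ell=\ln(1/x),\qquad\epsilon=\kappa+x\ell .$$

Note that $x\ell\epsilon=o(x+\kappa^2)$.

Expand $\psi_j=\sum_a\psi_j^a\chi_a$. For closed channels use the coordinates $u_a=\psi^a_j$ and $p_a=\psi^a_{j+1}-\lambda_a\psi^a_j$. For open channels use $\eta_a=(\psi^a_{j+1}-e^{-ik_a}\psi^a_j)/\sqrt{\sin k_a}$. The conserved symplectic form is $p\cdot\tilde u-u\cdot\tilde p+{\rm Im}\,\eta^\dagger\tilde\eta$. Let $\lambda$, $G$ and $R={\rm diag}(e^{ik_a})$ be diagonal matrices. Put $g_d=G(1-\lambda^{2d})$, whose entry is $d$ when $\lambda_a=1$. A clean stretch and an impurity act as

$$\begin{aligned}
T^d:&\quad p\to\lambda^{-d}p,\quad u\to\lambda^du+g_d\lambda^{-d}p,\quad\eta\to R^d\eta,\\
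M_y:&\quad p\to p+q\phi_y,\quad\eta\to\eta+qz_y,\quad q=v\,(\phi_y\cdot u+{\rm Im}\,z_y^\dagger\eta).
\end{aligned}\tag{9}$$

Here $\phi_y$ lists $\chi_a(y)$ over closed channels, and $z_y$ lists $\chi_a(y)/\sqrt{\sin k_a}$ over open ones.

Order the impurities by cell and then by site. The step from one impurity to the next is $M_{y'}T^d$. Given $y$, it has probability $x(1-x)^{nd+y'-y-1}$, independently of the past. There are on average $nx$ steps per cell.

Following Ref. [5], we propagate isotropic subspaces $\mathcal I\subseteq\mathcal L_{N-1}\subset\mathcal L_N$, of dimensions $m$, $n-1$ and $n$. We use Furstenberg's formula [11]. It provides a stationary law under which the mean logarithmic volume growth per cell of each subspace is the sum of the corresponding number of largest exponents. Any Cesàro limit of the chain started from a rotation-invariant flag is such a law. Brackets denote averages under it, and $y$ is then uniformly distributed. If $I_\nu$ is the logarithmic volume growth of $\mathcal L_\nu/\mathcal I$ in one step, then

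$$\gamma_{m+1}+\dots+\gamma_n=nx\langle I_N\rangle,\qquad\gamma_n=nx\langle I_N-I_{N-1}\rangle . \tag{10}$$

Suppose that just after an impurity $\mathcal I$ is a graph, $u=Sp$ and $\eta=Fp$. We call $\sigma=(S,F)$ the state, and set $\|\sigma\|=\infty$ if $\mathcal I$ is not a graph. The symplectic complement $\mathcal I^\perp$ consists of the vectors

$$(u,p,\eta)=(Sp+F^\sharp\xi,\;p,\;\xi+Fp),\qquad\xi\in\mathbb C^N,$$

where $F^\sharp$ is defined by $p\cdot F^\sharp\xi={\rm Im}\,\xi^\dagger Fp$. Thus $\xi$ is a symplectic coordinate on $\mathcal I^\perp/\mathcal I$.

Apply $M_{y'}T^d$ to these vectors. The new coordinate is $p'=\lambda^{-d}p+q\phi_{y'}$. Eliminating $p$ expresses $q\Delta$ as a linear function of $p'$ and $\xi$, where

$$\Delta=\frac1v+\phi_{y'}\cdot(g_d+\lambda^dS\lambda^d)\phi_{y'}+{\rm Im}\,z_{y'}^\dagger R^dF\lambda^d\phi_{y'} . \tag{11}$$

The new subspace is a graph exactly when $\Delta\ne0$. Setting $p'=0$ gives the exact step in the quotient:

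$$\xi'=(1+X)R^d\xi,\qquad X\eta=\tau w\,{\rm Im}\,w^\dagger\eta,\qquad\tau=\frac1\Delta,\qquad w=z_{y'}-R^dF\lambda^d\phi_{y'} . \tag{12}$$

We write $W=|w|^2$, so that $\|X\|=|\tau|W$.

For an isolated impurity, the incoming subspace is $\mathcal I_0=\{p=G^{-1}u,\ \eta=0\}$. The state $\sigma_y$ of $M_y\mathcal I_0$ is

$$S_y=G-\frac{G\phi_y\phi_y^TG}{\Delta_y},\qquad F_y=\frac{z_y\phi_y^TG}{\Delta_y},\qquad\Delta_y=\frac1v+\phi_y\cdot G\phi_y=c_y^2G_*+A_y+O(\kappa^2).$$

Although $G_*=1/(2\sinh\kappa)$ diverges as $\kappa\to0$, the state has a finite limit because $c_y\ne0$. The corresponding map $X_y$ has $\tau=1/\Delta_y$ and $w=z_y$. Hence $\|X_y\|=2\kappa|\beta(y)|^2[1+o(1)]$, which expresses the transparency at threshold.

For a pair, insert $\sigma=\sigma_y$ in Eqs. (11) and (12), and call the result $X_P$. With $G_{yy'}(d)=\phi_y\cdot G\lambda^d\phi_{y'}$ we get

$$\Delta=\Delta_{y'}-\frac{G_{yy'}(d)\,[G_{yy'}(d)-s_{yy'}(d)]}{\Delta_y},\qquad w=z_{y'}-\frac{G_{yy'}(d)}{\Delta_y}R^dz_y , \tag{13}$$

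where $s_{yy'}$ is evaluated at $E$. At fixed $d$ we have $G_{yy'}(d)=c_yc_{y'}(G_*-d/2)+\bar G_{yy'}(d)+O(\kappa)$. Therefore, as $\kappa\to0$,

$$\Delta\to c_{y'}^2D_P,\qquad w\to c_{y'}\big[\beta(y')-R^d\beta(y)\big]. \tag{14}$$

We next show that a long gap erases the memory of $\sigma$. Let $K=\lambda^dg_d^{-1}$. Writing $|\lambda_a|=e^{-\kappa_a}$, we have $|K_a|=\sinh\kappa_a/\sinh\kappa_ad\le1/d$. If $u'$ is the value of $u$ after the gap, the closed-channel part of $T^d$ is equivalent to

$$p=K(u'-\lambda^du),\qquad\lambda^{-d}p=G^{-1}u'+K(\lambda^du'-u).$$

At $K=0$ the step reduces to an isolated impurity with input $R^d\xi$. The equations for $u'$ then have the matrix $G^{-1}+v\phi_{y'}\phi_{y'}^T$. This matrix has a bounded inverse for small $\kappa$, since its determinant at $\kappa=0$ is $vc_{y'}^2\prod_{\rm evan}G_a^{-1}$.

The old state enters the equations only in terms containing $K$. A Neumann series therefore shows that, for each $B$, there are $L$ and $C$ such that

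$$\|\sigma'-\sigma_{y'}\|+\|X-X_{y'}\|\le\frac Cd,\qquad\|X-X_P\|\le\frac{C\|\sigma-\sigma_y\|}{d} \tag{15}$$

whenever $\|\sigma\|\le B$ and $d\ge L$. Together with (B), this gives

$$\|X_P-X_{y'}\|\le\frac{C}{1+d},\qquad\langle\|X_P\|\rangle=O(\epsilon),\qquad\langle\|X_P\|^2\rangle=O(x+\kappa^2). \tag{16}$$

Rare clusters can make $\sigma$ very large, so we must control how often this happens. Call a state *settled* if $\|\sigma-\sigma_y\|\le\delta$. There are constants $\delta$ and $B$ such that, from a settled state, the norm stays below $B$ for the next two steps, whatever the gaps. Long gaps are covered by Eq. (15), and a long first gap reduces two steps to one. Only finitely many configurations remain. In these, (B) gives $\Delta\ne0$, and continuity in $\sigma$ and $\kappa$ applies. We enlarge $L$ so that a gap $d\ge L$ turns any state of norm at most $B$ into a settled one.

We also need a recovery property: *from any $\mathcal I$, a settled state is reached within $C$ steps with probability at least $1/C$.* Let $\mathcal V(\mathcal I)$ be the determinant of the $p$ coordinates of an orthonormal basis of $\mathcal I$. Cramer's rule gives $\|\sigma\|\le C/|\mathcal V|$. We prove the property in three stages.

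First, as in Ref. [12], consider the Zariski closure of the semigroup generated by $T$ and the $M_yT$. It is a group. In the coordinates $(\psi_j,\psi_{j+1})$, it contains all transvections along the vectors $(0,\hat y)$, $(\hat y,0)$ and $(\hat y,(h-E)\hat y)$, where $\hat y$ is the unit vector on site $y$. These vectors span $\mathbb R^{2n}$. Join two of them when their symplectic product is nonzero. The resulting graph is connected, because (A) makes $h$ irreducible.

Commutators along paths of this graph produce all symmetric products of the vectors, so the closure is $Sp(2n,\mathbb R)$. This group is transitive on isotropic $m$-planes. Hence every $\mathcal I$ is sent to $\mathcal V\neq0$ by some finite sequence of steps. By compactness, a fixed finite list of sequences achieves $|\mathcal V|\ge1/C$ for all $\mathcal I$ and all small $\kappa$.

Second, keep the sites of such a sequence of $t$ steps and vary its gaps. In each gap, the unnormalized determinant obeys the linear recurrence given by the characteristic polynomial of $\wedge^mT$. This recurrence has a fixed order $Q$ and can be solved backwards. Every cube of side $Q$ in $[1,1/x]^t$ therefore contains gaps for which $|\mathcal V|\ge e^{-C/x}$. The total probability of these configurations is at least $1/C$.

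Third, let the next gap lie in $[C'/x,2C'/x]$, with $C'$ large. By Eq. (9), it brings $\mathcal I$ within $e^{-1/x}$ of the span of the growing evanescent waves and one unit vector $(u_*,p_*,\eta)$. After an impurity at $y$, the determinant is

$$A_yp_*+c_y^2u_*+c_y\,{\rm Im}\,z_y^\dagger\eta ,$$

up to a factor bounded away from zero and an error that vanishes with $x$ and $\kappa$. At $\kappa=0$ this expression cannot vanish for all $y$ and $2N+2$ consecutive gaps, because $1$, $d$ and the $e^{\pm ik_ad}$ are linearly independent on such a block. By compactness, some choice in each block gives $|\mathcal V|\ge1/C$. We take $B$ large enough to cover these states. One further gap $d\ge L$ then settles the state, which proves the recovery property.

The same determinant shows that (B) is generic. For a fixed cluster acting on $\mathcal I_0$ at $\kappa=0$, the unnormalized determinant is a polynomial in $v$. Its linear term is a nonzero multiple of $v\sum c_y^2$, summed over the impurities. Its zeros are the values of $v$ that violate (B), so there are countably many in all.

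Starting from a settled state, three consecutive unsettled states require three gaps shorter than $L$. This has probability $O(x^3)$. By the recovery property, the length of a run of unsettled states has a geometric tail. It follows, with Eq. (15), that

$${\rm Prob}(\|\sigma\|>B)=O(x^3),\qquad\langle\min(1,\|\sigma-\sigma_y\|)\rangle=O(x\ell). \tag{17}$$

When $\|\sigma\|\le B$, we measure volumes in $\mathcal I^\perp/\mathcal I$ with the Euclidean norm of $\xi$. This changes $I_\nu$ by a bounded coboundary and leaves its mean unchanged. The spaces $\mathcal L_\nu/\mathcal I$ then form a flag $f$ in $\mathbb C^N$. When $\|\sigma\|>B$ we assign $f$ a fixed value.

Now replace the true step by

$$f\to(1+X_P)R^df . \tag{18}$$

If $\|\sigma\|\le B$, the error in $I_\nu$, or in a smooth function of the new flag, is at most $C\min(1,\|\sigma-\sigma_y\|)/(1+d)$. Otherwise it is at most $C(1+d)$. Given $y$, the gap is independent of $\sigma$, so Eq. (17) bounds the mean error by $O(x^2\ell^2)$.

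If $m=1$, we may use one step in place of two in the definition of $B$, which requires (B) for pairs only. The probability in Eq. (17) becomes $O(x^2)$, while the bound $C(1+d)$ improves to $C[\kappa d+\ln(2+d)]$. In either case, Eq. (18) may be used in averages with an error $O(x\ell\epsilon)$.

It remains to study the phases of $f$. We do this through their harmonics, as in Ref. [4]. Say that a smooth function $\Phi(f)$ has *index* $\mu\in\mathbb Z^N$ if the rotation $\eta_a\to e^{i\theta_a}\eta_a$ multiplies it by $e^{i\mu\cdot\theta}$. Up to $O(x)$ in total variation, $d$ is geometric with parameter $nx$ and $y'$ is independent and uniform. Stationarity and Eq. (16) give

$$\langle\Phi\,|\,y\rangle=\rho\,\langle\Phi\rangle+O(\epsilon),\qquad\rho=\frac{nx}{1-(1-nx)e^{i\mu\cdot k}} . \tag{19}$$

Call $\mu$ resonant if $\mu\cdot k\in2\pi\mathbb Z$ at $E_*$. For a nonresonant index, $\rho=O(x)$ and hence $\langle\Phi|y\rangle=O(\epsilon)$. The nonzero indices $\pm\hat a\pm\hat b$, which are the roots of $Sp(2N)$, are nonresonant because the $k_a$ are distinct and lie in $(0,\pi)$.

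We claim that, whether or not $\mu$ is resonant,

$$\langle\Phi\,|\,y\rangle\to0\qquad\text{if }\mu\neq0\text{ and all }\mu_a\ge0 . \tag{20}$$

Only the resonant case is left. Each $k_a$ increases with $E$, so $\mu\cdot k=-\theta$ modulo $2\pi$, with $\theta\ge0$ of order $\kappa^2$. Thus $|1-\rho|$ is of order $\min(1,\kappa^2/x)$. If $\kappa\ge x\ell^{3/4}$, this is much larger than $\epsilon$, and Eq. (19) proves the claim.

If $\kappa<x\ell^{3/4}$, expand the stationarity equation to first order in $X_P$. The remainder is $O(x)$ by Eq. (16), and $\rho=1-i\theta/(nx)+O(x)$. Split $X_P$ into the diagonal rotation $\eta_a\mapsto-\frac i2\tau|w_a|^2\eta_a$ and its root components. Differentiating $\Phi$ along a root component produces a nonresonant index, so these terms contribute $O(\epsilon^2)=O(x)$.

In the diagonal term we may replace $e^{-i\theta d}$ by $1$ and $\langle\Phi|y\rangle$ by $\langle\Phi\rangle$. The resulting error is $O(x^2\ell^{5/2})$. We obtain

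$$\Big(\frac{\theta}{nx}+\Omega\Big)\langle\Phi\rangle=O(x),\qquad\Omega=\frac12\Big\langle\tau\sum_a\mu_a|w_a|^2\Big\rangle . \tag{21}$$

Equation (11) gives $\Delta=c_{y'}^2(g_d)_*+O(1)$, so $\tau>0$ for all $d$ above some constant. Shorter gaps contribute $O(x)$ to $\Omega$. For larger gaps up to $1/(x\ell)$ we have $\kappa d\to0$ uniformly, and Eq. (13) gives

$$\tau|w_a|^2=\frac{W_{P,a}+o(1)}{d+O(1)} .$$

Choose $a$ with $\mu_a>0$, and take $y=y'$ with $\beta_a(y)\ne0$. Then $W_{P,a}\ge1/C$ for at least one of any two consecutive $d$. Each such pair has probability at least $x/C$, so the harmonic sum gives $\Omega\ge x\ell/C$. Equation (21) yields $\langle\Phi\rangle=O(1/\ell)$, which proves Eq. (20). The small forward phase shifts of the gaps add up logarithmically, and this removes the commensurability anomalies.

We can now evaluate Eq. (10). Let $e_1,\dots,e_N$ be an orthonormal basis adapted to the flag $R^df$. Since the flag is isotropic, this is a unitary basis of $\mathbb C^N$. Write $w^\dagger e_j=\xi_j+i\zeta_j$ with real $\xi_j,\zeta_j$. The Gram matrix of the first $\nu$ vectors $(1+X_P)e_j$ is

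$$1+\tau(\xi\zeta^T+\zeta\xi^T)+\tau^2W\zeta\zeta^T ,$$

and its determinant is $(1+\tau\,\xi\cdot\zeta)^2+\tau^2|\zeta|^2(W-|\xi|^2)$. In terms of $Z_\nu=\sum_{j\le\nu}(w^\dagger e_j)^2$, this reads

$$\begin{aligned}
e^{2I_N}&=\big|1+\tfrac{i\tau}2(W-Z_N)\big|^2,\\
e^{2I_{N-1}}&=\big|1+\tfrac{i\tau}2(W-Z_{N-1})\big|^2-\tfrac{\tau^2}4|w^\dagger e_N|^4 .
\end{aligned}\tag{22}$$

As in the one-channel composition law [13], we expand the logarithm:

$$\ln\big|1+\tfrac{i\tau}2(W-Z_\nu)\big|=\tfrac12\ln\big(1+\tfrac14\tau^2W^2\big)-{\rm Re}\sum_{t\ge1}\frac{Y^t}{t},\qquad Y=\frac{i\tau Z_\nu}{2+i\tau W}. \tag{23}$$

Since $|Z_\nu|\le W$ and $\tau W$ is bounded, $|Y|\le\vartheta$ for a constant $\vartheta<1$. The quantity $Y$ is linear in the functions $r_{ab}=\sum_{j\le\nu}e_{ja}e_{jb}$, which have index $\hat a+\hat b$.

For $t\ge2$, the coefficients of $Y^t$ as a polynomial in the $r_{ab}(f)$ have mean absolute value $O(x+\kappa^2)$. Equation (20) then gives $\langle Y^t\rangle=o(x+\kappa^2)$. The bound $\langle|Y|^t\rangle\le C\vartheta^t(x+\kappa^2)$ allows us to sum over $t$.

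For $t=1$, first replace $X_P$ by $X_{y'}$. Averaging $e^{i(k_a+k_b)d}$ over $d$ gives a contribution $O(x\kappa)$. By Eq. (16), the remainder has coefficients of mean size $O(x\ell)$. They multiply $\langle r_{ab}|y\rangle=O(\epsilon)$. The whole series in Eq. (23) therefore has mean $o(x+\kappa^2)$, for both values of $\nu$.

For the first term of Eq. (23), fix a large cutoff $L'$. Each pair with $d\le L'$ has probability $[1+o(1)]x/n$, and Eq. (14) gives its value. For $d>L'$, Eq. (16) gives

$$\ln\big(1+\tfrac14\tau^2W^2\big)=\kappa^2|\beta(y')|^4[1+o(1)]+O(\kappa/d+1/d^2).$$

The last error has mean $O(\kappa x\ell+x/L')$. Letting $L'\to\infty$ after $x,\kappa\to0$, we find $2nx\langle I_N\rangle=[1+o(1)]\Sigma$. This proves Eqs. (5) and (6), and the upper bound in Eq. (8).

For the lower bound, subtract the logarithms of the two lines of Eq. (22). The first terms of Eq. (23) cancel. Using $-\ln(1-s)\ge s$ and $|Z_{N-1}|\le W$, we obtain

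$$2\langle I_N-I_{N-1}\rangle\ge\Big\langle\frac{\tau^2|w^\dagger e_N|^4}{4(1+|\tau|W)^2}\Big\rangle-o(x+\kappa^2).$$

Put $\pi_a=\langle|e_{Na}|^2\rangle$. The function $e_{Na}\bar e_{Nb}$ has index $\hat a-\hat b$, so by Eq. (19) its mean given $P$ is $\pi_a\delta_{ab}+O(\epsilon)$. Conditionally on $P$, the Cauchy–Schwarz inequality bounds the mean of $|w^\dagger e_N|^4$ from below by $\big(\sum_a\pi_a|w_a|^2\big)^2-O(\epsilon W^2)$. Splitting at $L'$ as before gives the expression minimized in $\Sigma_-$. This completes the proof of Eq. (8).

In summary, the localization length of a dilute alloy wire is of order $1/[x(x+\kappa^2)]$ at and just below a subband threshold, for any number of open channels. It is given exactly by Eq. (6) when one channel is open. At threshold it exceeds the usual scale $1/x$ by a further factor of order $1/x$, so no single power law in the concentration describes all energies. The commensurability anomalies of the dilute one-band chain are absent at leading order.

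These results are asymptotic at fixed cross section and impurity potential, and they assume one orbital per atom and nondegenerate subbands. For several open channels we have bounded $\Lambda$ but have not found its exact coefficient. Energies just above a threshold, and the nine-band models of Au and Ag used in Ref. [2], remain to be treated.

**References**

[1] H. Ohnishi, Y. Kondo and K. Takayanagi, Nature **395**, 780 (1998); B. H. Hong *et al.*, Science **294**, 348 (2001); N. Nilius, T. M. Wallis and W. Ho, Science **297**, 1853 (2002).

[2] A. T. Costa Jr., R. B. Muniz, J. Hong and R. Q. Wu, arXiv:cond-mat/0310161.

[3] T. Markussen, R. Rurali, A.-P. Jauho and M. Brandbyge, Phys. Rev. Lett. **99**, 076803 (2007).

[4] H. Schulz-Baldes, *Low density expansion for Lyapunov exponents*, arXiv:math-ph/0607027.

[5] H. Schulz-Baldes, *Perturbation theory for Lyapunov exponents of an Anderson model on a strip*, arXiv:math-ph/0405018.

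[6] R. Drogin, arXiv:2608.22543; A. Grabsch, arXiv:2611.34455.

[7] C. S. Chu and R. S. Sorbello, Phys. Rev. B **40**, 5941 (1989); P. F. Bagwell, Phys. Rev. B **41**, 10354 (1990).

[8] A. Mosk, Th. M. Nieuwenhuizen and C. Barnes, *Theory of semi-ballistic wave propagation*, arXiv:cond-mat/9601038.

[9] A. S. Ioselevich and N. S. Peshcherenko, *Non-Born effects in scattering of electrons in a clean conducting tube*, arXiv:1810.00426.

[10] A. S. Ioselevich and N. S. Peshcherenko, *Two-impurity scattering in quasi-one-dimensional systems*, arXiv:2105.10182.

[11] P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, Boston, 1985).

[12] I. Ya. Goldsheid and G. A. Margulis, Russ. Math. Surv. **44**(5), 11 (1989).

[13] P. W. Anderson, D. J. Thouless, E. Abrahams and D. S. Fisher, Phys. Rev. B **22**, 3519 (1980).
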